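\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\om}{{\omega}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The planar jamming threshold is below the kagome density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\eps>0$, there is a periodic packing of congruent discs in the plane which is strictly jammed with respect to each of its periods and has density less than $\frac{33\pi}{4\sqrt3\,(17+\sqrt{33})}+\eps=0.6579\ldots+\eps$. In particular, the reinforced kagome packings, whose densities tend to $\sqrt3\pi/8=0.6801\ldots$, do not achieve the jamming threshold of Torquato and Stillinger.
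\end{abstract}

\maketitle

\section{Introduction}

A \emph{packing} is a collection of discs of diameter $1$ in the plane with disjoint interiors. A lattice of translations that preserves a packing is called a \emph{period}. A packing is \emph{strictly jammed} with respect to a period $\Lambda$ if it admits no continuous deformation through periodic packings, other than rigid motions, when $\Lambda$ is allowed to vary without increasing its covolume. It is \emph{consistently strictly jammed} if this holds for each of its periods \cite{CSS}. The \emph{jamming threshold} $\phi_{\min}$ is the infimum of the densities of strictly jammed packings.

Torquato and Stillinger \cite{TS07,TS10} posed the problem of finding the jamming threshold. They argued that ordered packings with four contacts per disc are the natural candidates in the plane, and singled out the reinforced kagome packings of \cite{DTSC}. These are obtained by removing a quarter of the discs from the triangular packing and putting back a sparse set of rows, so their densities tend to $\sqrt3\pi/8=0.6801\ldots$ To our knowledge, no sparser strictly jammed packing was known.

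Sparser packings do exist if the requirements are relaxed. B\"or\"oczky \cite{Boroczky} found packings of density zero in which no single disc can move (see also \cite{Kahle}), but packings of this kind can be undone by moving many discs at once \cite{HNLMK}. Dennis and Corwin \cite{DC} described packings of arbitrarily low density that use discs of many different sizes, and tested them numerically for strict jamming. Closest to our work, Connelly, Shen and Smith \cite[Section 9.1]{CSS} found a packing of congruent discs with dodecagonal holes and density about $0.59$ which is jammed as long as the period is held fixed. As they point out, it is not strictly jammed.

Our result is that the kagome density can be beaten with congruent discs, under the strongest of these notions of jamming.

\begin{thm}\label{thm:main}
For every $\eps>0$, there is a consistently strictly jammed packing of density less than $\phi_0+\eps$, where
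\[
\phi_0=\frac{33\pi}{4\sqrt3\,(17+\sqrt{33})}=0.6579\ldots
\]
\end{thm}

In particular, $\phi_{\min}\leq\phi_0<\sqrt3\pi/8$. Our packings are not subsets of the triangular packing, so this is compatible with the assertion in \cite{TS07} that the reinforced kagome packings are the sparsest strictly jammed ones among such subsets. We do not determine $\phi_{\min}$, and we do not know whether it is positive.

The proof starts from a tiling by equilateral triangles, rhombi, pentagons and dodecagons whose shapes are governed by the angle of the Moser spindle \cite{Moser}. Its vertices are the centres of a packing of density $\phi_0$ which carries a positive equilibrium stress. We show that this tiling has no finitely supported infinitesimal flex, and then make it rigid by putting seven more discs in each dodecagon along a sparse grid. The idea of reinforcing along a sparse grid comes from \cite{DTSC}, and the description of flexes by the rotations of the edges comes from \cite[Section 8]{CSS}.

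\section{Packings from the Moser angle}\label{sec:construction}

In this section, we construct a tiling $\T$ and, for every integer $N\geq 1$, a subdivision $\T_N$ of $\T$ whose vertices are the centres of a packing.

We identify the plane with $\CC$. Let $\om=e^{i\pi/3}$, so that $1-\om+\om^2=0$, and let $u=e^{i\theta}$, where $\theta\approx16.8^\circ$ is defined by
\[
\sin\theta=\frac{\sqrt3}{6},\qquad \cos\theta=\frac{\sqrt{33}}{6}.
\]
Thus $2\theta$ is the apex angle of a triangle with sides $\sqrt3$, $\sqrt3$ and $1$. We write $c_\pm=\cos(\frac\pi6\pm\theta)$ and $s_\pm=\sin(\frac\pi6\pm\theta)$. Explicitly,
\begin{equation}\label{eq:values}
c_\pm=\frac{3\sqrt{11}\mp\sqrt3}{12},\qquad s_\pm=\frac{\sqrt{33}\pm3}{12}.
\end{equation}

Set $D=1+\sqrt{33}$ and consider the points
\begin{align*}
A&=u+\bar u\approx 1.915, & B&=u+\bar u\om\approx 1.686+0.973i,\\
P&=A+\bar u\om\approx 2.644+0.685i, & M&=P+u\bar\om=D/2,\\
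Q&=P+u\om=(\sqrt{33}+i\sqrt{11})/2, & J&=De^{i\pi/6}/\sqrt3 .
\end{align*}
The triangle $\Delta$ with vertices $0$, $M$, $J$ has angles $\frac\pi6$, $\frac\pi2$, $\frac\pi3$. The point $A$ lies on the side $0M$, the points $B$ and $Q=(1+\om)A$ lie on the side $0J$, and $P$ lies in the interior. The segments $AB$, $AP$, $BP$, $PM$ and $PQ$ have length $1$, since $B-A=\bar u\om^2$ and $P-B=\bar u$. Furthermore, the perpendicular from $Q$ to the side $MJ$ has length exactly $1/2$, which is the reason for our choice of $\theta$. These six segments cut $\Delta$ into six convex pieces.

Let $G$ be the group generated by the reflections in the sides of $\Delta$. Its subgroup of translations is the triangular lattice $L=D\,\ZZ[\om]$. The images of the six segments under $G$ form the edges of a tiling $\T$ by polygons with unit sides, whose vertices are the images of $A$, $B$, $P$, $M$ and $Q$ (see Figure \ref{fig:cell}). Up to the action of $G$, the faces are:
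\begin{itemize}
\item a dodecagon centred at $0$, with angles $\frac{2\pi}3+2\theta$ and $\pi-2\theta$;
\item the equilateral triangle $ABP$ and an equilateral triangle centred at $J$;
\item two rhombi with diagonals $AM$ and $BQ$, and angles $\frac\pi3+2\theta$ and $\frac{2\pi}3-2\theta$;
\item a pentagon with angles $\frac\pi3+2\theta$ at $M$, $\frac{2\pi}3$ at $P$ and $\frac{2\pi}3-\theta$ at $Q$, symmetric about the line $MJ$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \r in {0,60,120,180,240,300}{\foreach \s in {1,-1}{
\begin{scope}[rotate=\r,yscale=\s]
\draw (1.915,0)--(1.686,0.973)--(2.644,0.685)--cycle;
\draw (3.372,0)--(2.644,0.685)--(2.872,1.658)--(3.372,1.658);
\draw[dotted] (3.372,0)--(3.372,1.947);
\end{scope}}}
\draw[dotted] (3.372,0)--(0,0)--(3.372,1.947);
\node[left] at (0,0) {$0$};
\node[below left] at (1.915,0) {$A$};
\node[left] at (1.686,1.0) {$B$};
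\node[right] at (2.644,0.75) {$P$};
\node[right] at (3.372,0) {$M$};
\node[below right] at (2.8,1.658) {$Q$};
\node[above right] at (3.372,1.947) {$J$};
\end{tikzpicture}
\caption{The part of $\T$ in a hexagonal fundamental domain for $L$. The rest is obtained by reflecting in the sides of the hexagon.}
\label{fig:cell}
\end{figure}

For $k\in\ZZ/6\ZZ$, we write
\[
A_k=\om^kA,\quad B_k=\om^kB,\quad P_k=\om^kP,\quad P'_k=\om^k\bar P,\quad M_k=\om^kM,\quad Q_k=\om^kQ.
\]
The dodecagon centred at $0$ has vertices $A_0,B_0,A_1,\ldots,B_5$. It is surrounded by the triangles $A_kB_kP_k$ and $B_{k-1}A_kP'_k$ and by the rhombi $A_kP_kM_kP'_k$ and $B_kP_kQ_kP'_{k+1}$.

To \emph{fill} this dodecagon means to add the seven vertices $0$ and $E_k=\om^ku$, and to subdivide it into the equilateral triangles $0E_kE_{k+1}$ and $E_kA_kB_k$ and the rhombi $E_kB_kA_{k+1}E_{k+1}$. The new edges have length $1$ and the new rhombi are congruent to the old ones. The other dodecagons are filled by translating this pattern. Let
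\[
F_N=\{D(m+n\om) : m,n\in\ZZ,\ N\text{ divides }m\text{ or }n\}\subset L,
\]
and let $\T_N$ be obtained from $\T$ by filling the dodecagons centred at the points of $F_N$.

\begin{lem}\label{lem:density}
The vertices of $\T_N$ are the centres of a packing with period $NL$ and density
\[
\phi_0\left(1+\frac{7(2N-1)}{33N^2}\right).
\]
\end{lem}
\begin{proof}
Any two vertices of a face are at distance at least $1$. For triangles, rhombi and pentagons, this is because all their angles are at least $\pi/3$. For the dodecagon, two non-adjacent vertices are at distance more than $1$ from the centre and subtend an angle of at least $\pi/3$ there.

It follows that a vertex $p$ of a face is at distance at least $\sqrt3/2$ from each side of that face which does not contain $p$. The disc of diameter $1$ about $p$ is therefore covered by the faces having $p$ as a vertex. If two of these discs overlapped, they would overlap in the interior of some face. That face would have both centres as vertices, a contradiction.

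Modulo $L$, the points $A$, $B$, $P$, $M$, $Q$ have $6$, $6$, $12$, $3$, $6$ images under $G$, for a total of $33$. The set $F_N$ has $2N-1$ elements modulo $NL$, and $L$ has covolume $\frac{\sqrt3}2D^2=\sqrt3\,(17+\sqrt{33})$. Since each disc has area $\pi/4$, the formula follows.
\end{proof}

\section{Stresses}

A \emph{stress} on a graph in the plane is a real function $\sigma$ on its edges such that
\[
\sum_{q\sim p}\sigma(pq)\,(q-p)=0
\]
at every vertex $p$. If $\sigma$ is invariant under a lattice $\Lambda$, its \emph{tensor} is the matrix $\sum\sigma(pq)\,(q-p)(q-p)^T$, where the sum is over the edges modulo $\Lambda$. We say that $\sigma$ is \emph{isotropic} if its tensor is a multiple of the identity. This property does not depend on the choice of $\Lambda$.

\begin{lem}\label{lem:base_stress}
The tiling $\T$ has a positive isotropic stress which is invariant under $G$.
\end{lem}
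\begin{proof}
There are six orbits of edges under $G$, which we name after their endpoints. It suffices to check the equilibrium condition at $A$, $B$, $P$, $M$ and $Q$. At $M$ it is automatic, because $G$ contains the half-turn about $M$. At each of $A$, $B$ and $Q$, only the component along the mirror through that point needs to be checked. This gives the three equations
\[
s_+\sigma(AP)=s_-\sigma(AB),\quad c_+\sigma(BP)=\sin\theta\,\sigma(AB),\quad \tfrac{\sqrt3}2\sigma(QQ)=c_+\sigma(PQ).
\]
The condition at $P$ is
\[
\sigma(PM)\,u\bar\om+\sigma(PQ)\,u\om=\sigma(AP)\,\bar u\om+\sigma(BP)\,\bar u .
\]
Set $\sigma(AB)=1$, which determines $\sigma(AP)>0$ and $\sigma(BP)>0$. The arguments $\frac\pi3-\theta$ and $-\theta$ of the vectors on the right lie strictly between the arguments $\theta-\frac\pi3$ and $\theta+\frac\pi3$ of those on the left. The condition at $P$ thus has a solution with $\sigma(PM)>0$ and $\sigma(PQ)>0$, and then $\sigma(QQ)>0$ as well.

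The tensor of $\sigma$ is invariant under a rotation of order six, so it is a multiple of the identity.
\end{proof}

The next step is to extend this stress to the edges added by filling.

\begin{prop}\label{prop:stress}
For every $N\geq1$, the tiling $\T_N$ has a positive isotropic stress which is invariant under all of its translations.
\end{prop}
\begin{proof}
Since $-\theta<\theta<\frac\pi3-\theta$, we can write $u=\lambda\bar u+\mu\bar u\om$ with $\lambda,\mu>0$. Define $\rho$ on the edges of the filled dodecagon by
\begin{gather*}
\rho(0E_k)=\rho(E_kE_{k+1})=\tfrac12,\qquad \rho(E_kA_k)=\lambda,\qquad \rho(E_kB_k)=\mu,\\
\rho(A_kB_k)=-(\lambda+\mu),\qquad \rho(B_kA_{k+1})=-1.
\end{gather*}
This is a stress on the filled dodecagon. Indeed, equilibrium at $0$ holds by symmetry, and the sums at $E_0$, $A_0$ and $B_0$ are, respectively,
\begin{align*}
-u+\lambda\bar u+\mu\bar u\om&=0,\\
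-\lambda\bar u-(\lambda+\mu)\bar u\om^2+u\om&=-\lambda\bar u(1-\om+\om^2)=0,\\
-\mu\bar u\om+(\lambda+\mu)\bar u\om^2-u\om^2&=\mu\bar u(1-\om+\om^2)=0.
\end{align*}
Its tensor is again a multiple of the identity, by rotational symmetry.

Now add $\delta\rho$ to the stress of Lemma \ref{lem:base_stress} in each filled dodecagon. The result is an isotropic stress, and it is positive if $\delta>0$ is small enough. A translation that preserves $\T_N$ takes triangles and pentagons to faces of the same shape. The pentagons determine $\T$, so this translation belongs to $L$ and preserves $F_N$. It therefore preserves the stress.
\end{proof}

\section{Flexes}

A \emph{flex} of a tiling is a function $v$ from its vertices to $\CC$ such that $v(q)-v(p)$ is perpendicular to $q-p$ for every edge $pq$. We make no assumption of periodicity. Each edge then has a real \emph{angular velocity} $t(pq)$, defined by $v(q)-v(p)=i\,t(pq)(q-p)$, and
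\begin{equation}\label{eq:cycle}
\sum t(pq)\,(q-p)=0
\end{equation}
along every oriented cycle. Consequently, the three sides of a triangle have the same angular velocity, and so do opposite sides of a rhombus. A flex is \emph{trivial}, that is, an infinitesimal rigid motion, exactly when all edges have the same angular velocity.

Consider a flex of $\T$ or of $\T_N$. For $x\in L$, let $a_k(x)$ and $b_k(x)$ be the angular velocities of the triangles $x+A_kB_kP_k$ and $x+B_{k-1}A_kP'_k$. Because of the rhombi, the translates by $x$ of the edges
\[
M_kP_k,\qquad P_kQ_k,\qquad M_kP'_k,\qquad P'_kQ_{k-1}
\]
have angular velocities $b_k(x)$, $b_{k+1}(x)$, $a_k(x)$ and $a_{k-1}(x)$, respectively.

We now write down the remaining cycle conditions. Let $y=x+D\om^k$. One of the two pentagons between $x$ and $y$ has vertices
\[
x+M_k=y+M_{k+3},\quad x+P_k,\quad x+Q_k,\quad y+Q_{k+2},\quad y+P'_{k+3}.
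\]
Its sides, in this order, are $\om^k$ times
\[
u\om^2=-s_++ic_+,\quad u\om=s_-+ic_-,\quad 1,\quad -\bar u\om^2=s_--ic_-,\quad -\bar u\om=-s_+-ic_+ .
\]
Let $\tau_k(x)$ be the angular velocity of the third side. The imaginary and real parts of \eqref{eq:cycle}, after dividing by $\om^k$, are
\begin{align}
c_+b_k(x)+c_-b_{k+1}(x)&=c_+a_{k+3}(y)+c_-a_{k+2}(y),\label{eq:pentagon}\\
\tau_k(x)&=s_+\big(b_k(x)+a_{k+3}(y)\big)-s_-\big(b_{k+1}(x)+a_{k+2}(y)\big).\label{eq:tau}
\end{align}
The third side belongs to a triangle, and the next side of that triangle gives
\begin{equation}\label{eq:triangle}
\tau_k(x)=\tau_{k+2}(y).
\end{equation}
Finally, the boundary of the dodecagon centred at $x$ gives
\begin{equation}\label{eq:hole}
\sum_{k\in\ZZ/6\ZZ}\om^k\big(\bar u\,a_k(x)+u\,b_{k+1}(x)\big)=0.
\end{equation}
We regard \eqref{eq:tau} as the definition of $\tau_k(x)$, so that \eqref{eq:pentagon}, \eqref{eq:triangle} and \eqref{eq:hole} form a linear system in the twelve real functions $a_k$, $b_k$ on $L$. Call two points of $L$ \emph{adjacent} if they are at distance $D$. Note that the points of $L$ involved in any one equation are mutually adjacent.

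\begin{lem}\label{lem:finite}
The only finitely supported solution of this system is zero.
\end{lem}
\begin{proof}
Take the Fourier transform on $L$ of the system, together with the complex conjugate of \eqref{eq:hole}. For each unitary character $\chi$ of $L$, we obtain linear equations for the twelve numbers $\hat a_k(\chi)$, $\hat b_k(\chi)$, in which evaluation at $y$ is replaced by multiplication by $z_k=\chi(D\om^k)$. It is enough to find one character for which these equations have no non-zero solution. The same then holds for all nearby characters, so that the trigonometric polynomials $\hat a_k$, $\hat b_k$ vanish on an open set and hence identically.

Let $\eta=\om^2$ and take the character with $z_k=\eta$ for $k$ even and $z_k=\bar\eta$ for $k$ odd. Dropping the hats, the equations become
\begin{gather}
c_+b_k+c_-b_{k+1}=z_k(c_+a_{k+3}+c_-a_{k+2}),\label{eq:F1}\\
\tau_k=z_k\tau_{k+2},\quad\text{where }\ \tau_k=s_+b_k-s_-b_{k+1}+z_k(s_+a_{k+3}-s_-a_{k+2}),\label{eq:F2}\\
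\sum_k\om^k(\bar ua_k+ub_{k+1})=0,\qquad \sum_k\bar\om^k(ua_k+\bar ub_{k+1})=0.\label{eq:F3}
\end{gather}
Their solution space is invariant under the shift $k\mapsto k+2$, so we may assume that $a_{k+2}=\nu a_k$ and $b_{k+2}=\nu b_k$ for some $\nu\in\{1,\eta,\bar\eta\}$. It is also invariant under the map $(a_k,b_k)\mapsto(\bar a_{k+1},\bar b_{k+1})$, which replaces $\nu$ by $\bar\nu$. This leaves two cases.

Suppose first that $\nu=1$. Then \eqref{eq:F2} gives $\tau_0=\tau_1=0$. Put $a_\pm=a_0\pm a_1$ and $b_\pm=b_0\pm b_1$. By \eqref{eq:values},
\[
\frac{c_-+c_+}{c_--c_+}=\sqrt{33}\qquad\text{and}\qquad\frac{s_++s_-}{s_+-s_-}=\frac{\sqrt{33}}3 .
\]
The sum and the difference of the equations \eqref{eq:F1} for $k=0,1$ therefore read
\[
b_+=-\frac{a_+}2+\frac{i\sqrt3}{2}\cdot\frac{a_-}{\sqrt{33}},\qquad
b_-=\frac{a_-}2-\frac{i\sqrt3}{2}\cdot\sqrt{33}\,a_+,
\]
while the sum and the difference of $\tau_0=0$ and $\tau_1=0$ read
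\[
b_+=\frac{a_+}2+\frac{i\sqrt3}{2}\cdot\frac{11\,a_-}{\sqrt{33}},\qquad
b_-=-\frac{a_-}2-\frac{i\sqrt3}{2}\cdot\frac{3\,a_+}{\sqrt{33}} .
\]
Comparing the two, we get $a_+=-\frac{5i}{\sqrt{11}}a_-$ and $a_-=\frac{15i}{\sqrt{11}}a_+$. Thus $a_+=\frac{75}{11}a_+$, and all the unknowns vanish.

Suppose next that $\nu=\bar\eta$. Then \eqref{eq:F2} gives $\tau_1=0$. Put
\[
p=b_1-a_0,\qquad n=b_1+a_0,\qquad q=b_0-a_1,\qquad m=b_0+a_1 .
\]
The equations \eqref{eq:F1} for $k=0,1$, the equation $\tau_1=0$ and the first equation in \eqref{eq:F3} become, in this order,
\begin{align*}
c_+q+c_-p&=0,\\
c_+p-\tfrac12c_-q-\tfrac{i\sqrt3}2c_-m&=0,\\
s_+n+\tfrac12s_-m+\tfrac{i\sqrt3}2s_-q&=0,\\
n\cos\theta+ip\sin\theta+s_+m-ic_+q&=0.
\end{align*}
The solutions of the first three are
\[
p=c_+w,\quad q=-c_-w,\quad m=-iw\,\frac{2c_+^2+c_-^2}{\sqrt3\,c_-},\quad n=iw\,\frac{s_-(c_+^2+2c_-^2)}{\sqrt3\,c_-s_+}
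\]
with $w\in\CC$. Substituting in the fourth gives $iwK=0$, where
\[
K=\frac{s_-(c_+^2+2c_-^2)\cos\theta}{\sqrt3\,c_-s_+}+c_+\sin\theta-\frac{s_+(2c_+^2+c_-^2)}{\sqrt3\,c_-}+c_+c_- .
\]
By \eqref{eq:values}, these four terms are $0.421\ldots$, $0.197\ldots$, $-0.814\ldots$ and $2/3$. Hence $K>0$ and $w=0$, so all the unknowns vanish in this case too.
\end{proof}

The filled dodecagons now make the whole tiling rigid.

\begin{prop}\label{prop:rigid}
For every $N\geq1$, every flex of $\T_N$ is trivial.
\end{prop}
\begin{proof}
Let $x\in F_N$. The six triangles around $x$ have a common angular velocity, which the adjacent rhombi transmit to all the edges $x+B_kA_{k+1}$. So $b_k(x)$ has a value $b(x)$ independent of $k$. The other two sides of each of these rhombi show that $a_k(x)=a_{k+1}(x)$, so $a_k(x)$ has a value $a(x)$ independent of $k$.

If $x,y\in F_N$ are adjacent, then \eqref{eq:pentagon} gives $b(x)=a(y)$, and likewise $b(y)=a(x)$. The points $0$, $D$ and $D\om$ belong to $F_N$ and form a cycle of odd length, so
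\[
b(0)=a(D)=b(D\om)=a(0).
\]
Since $F_N$ is connected for the adjacency relation, $a$ and $b$ are equal to the same constant throughout $F_N$. After subtracting an infinitesimal rotation from the flex, we may assume that this constant is zero.

Let $U$ be a component of $L\setminus F_N$ for the adjacency relation. It is finite, because the coordinates $m$ and $n$ of adjacent points $D(m+n\om)$ differ by at most $1$. An equation of the system that involves a point of $U$ involves only points of $U\cup F_N$. Hence the functions that agree with $a_k$, $b_k$ on $U$ and vanish elsewhere again solve the system. By Lemma \ref{lem:finite}, they are zero.

We conclude that $a_k$ and $b_k$ vanish on all of $L$, and so does $\tau_k$ by \eqref{eq:tau}. Every edge of $\T_N$ has one of these numbers as its angular velocity, so the flex is trivial.
\end{proof}

It remains to combine the stress with the rigidity.

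\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the packing of Lemma \ref{lem:density}, and let $\Lambda$ be any of its periods. The distance estimates in the proof of that lemma are strict for vertices not joined by an edge, so the edges of $\T_N$ are exactly the contacts between discs. In particular, $\Lambda$ preserves $\T_N$.

We use the following standard criterion \cite[Section 4]{CSS}. A periodic packing is strictly jammed with respect to $\Lambda$ if every function $v$ on the set of centres with the two properties below is an infinitesimal rigid motion:
\begin{enumerate}
\item $v(p)=Wp+v_0(p)$, where $v_0$ is $\Lambda$-periodic and $W$ is a real linear map with $\tr W\leq0$;
\item $\langle q-p,\,v(q)-v(p)\rangle\geq0$ whenever the discs centred at $p$ and $q$ touch.
\end{enumerate}

Let $v$ be such a function and let $\sigma$ be the stress of Proposition \ref{prop:stress}. The tensor of $\sigma$ with respect to $\Lambda$ is $\kappa I$ for some $\kappa>0$. We sum over the edges modulo $\Lambda$. The contribution of $v_0$ vanishes by the equilibrium condition, so
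\[
\sum\sigma(pq)\,\langle q-p,\,v(q)-v(p)\rangle=\kappa\tr W\leq0 .
\]
Every term on the left is non-negative and $\sigma$ is positive, so $v$ is a flex of $\T_N$. By Proposition \ref{prop:rigid}, it is trivial.

This shows that the packing is consistently strictly jammed for every $N\geq 1$. By Lemma \ref{lem:density}, its density is less than $\phi_0+\eps$ once $N$ is large enough. The value $N=13$ already gives a density of $0.6785\ldots<\sqrt3\pi/8$.
\end{proof}

\end{document}
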